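\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\theoremstyle{definition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{definition}[prop]{Definition}
\newtheorem{corollary}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dt}{\operatorname{det}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
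\newcommand{\bb}{\mathfrak{b}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\bD}{\overline{\Delta}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Paley--Wiener theorem for archimedean Kirillov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Kirillov model of every irreducible generic representation of $\GL_n(\R)$ and $\GL_n(\C)$. A function on $\GL_{n-1}$ obeying the usual gauge estimates extends to a Whittaker function of the representation if and only if its Rankin--Selberg integrals have the poles, the growth and the functional equation found by Jacquet and Shalika. As consequences, inclusions between Kirillov models are governed by divisibility of $L$-factors, and we obtain a necessary and sufficient condition for products of Whittaker functions and Schwartz functions on $\GL_{n-1}$ to extend to $\GL_n$.
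\end{abstract}

\section{Introduction}

A generic representation $\pi$ of $\GL_n$ over a local field can be realized on the restrictions of its Whittaker functions to $\GL_{n-1}$. This is its \emph{Kirillov model}. To choose test vectors in Rankin--Selberg integrals one has to know which functions it contains. Over a non-archimedean field, Kurinczuk and Matringe \cite{KM}, generalizing \cite[Proposition 9.1]{JPSS83}, produce such functions from the derivatives of $\pi$ and use them to build test vectors.

In this article we describe the whole Kirillov model over $\R$ and $\C$, for all $n$ and with no hypothesis of unitarity or general position. The answer is a converse to the main theorem of the archimedean Rankin--Selberg theory \cite{JS90,Jac09}.

Let $F$ be $\R$ or $\C$, put $G_n=\GL_n(F)$, and let $\psi$ be the standard additive character of $F$. We write $\A(\psi)$ for the space of smooth Whittaker functions on $G_{n-1}$ which, with all their right derivatives, satisfy a gauge estimate: they grow at most like a fixed power of $|\det|^{-1}$ and decrease rapidly at infinity (see Section \ref{notation}). It contains the Kirillov model $K(\pi,\psi)$ of each irreducible generic Casselman--Wallach representation $\pi$ of $G_n$. For $f\in\A(\psi)$, and $W'$ in the Whittaker model of a generic representation $\sigma$ of $G_{n-1}$, the Rankin--Selberg integral $I(s,f,W')$ converges for $\Re(s)$ large.

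We call $f$ \emph{conormal} if it can be made to vanish to arbitrarily high order along $\det=0$ by applying products of Capelli operators (Definition \ref{conormal}). For $n=2$ these operators are $x\frac{\partial}{\partial x}-c$, and for $F=\R$ the condition says that $f$ has an asymptotic expansion at $0$ in powers and logarithms.

\begin{thm*}[Theorem \ref{main}]
Let $\pi$ be an irreducible generic representation of $G_n$, and let $f\in\A(\psi)$. The following are equivalent.
\begin{enumerate}
\item The function $f$ is the restriction of a Whittaker function of $\pi$.
\item There is $\tilde f\in\A(\psi^{-1})$ with the following property. For every irreducible tempered $\sigma$ and every $W'\in W(\sigma,\psi^{-1})$, the integral $I(s,f,W')$ is an entire multiple of $L(s,\pi,\sigma)$, decreases rapidly in vertical strips, and satisfies
\[I(1-s,\tilde f,\widetilde{W'})=\omega_\sigma(-1)^{n-1}\gamma(s,\pi,\sigma,\psi)\,I(s,f,W').\]
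\item The function $f$ is conormal, and $I(s,f,W')/L(s,\pi,\sigma)$ is entire for every irreducible tempered $\sigma$ and every $W'\in W(\sigma,\psi^{-1})$.
\end{enumerate}
\end{thm*}

No uniformity in $\sigma$ is required. In the last condition $\pi$ appears only through its $L$-factors, and this gives the following sharp statements.

\begin{cor*}[Corollaries \ref{inclusion} and \ref{extension}]
Let $\pi,\pi_0$ be irreducible generic representations of $G_n$, let $\tau$ be one of $G_{n-1}$, and let $\delta$ run over the discrete series of the groups $G_k$ with $k<n$.
\begin{enumerate}
\item We have $K(\pi,\psi)\subseteq K(\pi_0,\psi)$ if and only if all the quotients $L(s,\pi,\delta)/L(s,\pi_0,\delta)$ are entire.
\item The functions $|\det h|_F^{1/2}W_0(h)\phi((0,\dots,0,1)h)$, for $W_0\in W(\tau,\psi)$ and $\phi$ a Schwartz function on $F^{n-1}$, all extend to Whittaker functions of $\pi$ if and only if all the quotients $L(s,\tau,\delta)/L(s,\pi,\delta)$ are entire.
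\end{enumerate}
\end{cor*}

For $n=2$ the theorem amounts to Mellin inversion in one variable, and is classical. For general $n$, Jacquet \cite{Jac10} and Kemarsky \cite{Kem} proved that the Kirillov model of a unitary generic representation contains the functions with compact support. Jacquet \cite{Jac09} also determined the meromorphic functions which arise as Rankin--Selberg integrals against one fixed $\sigma$. That result does not say which collections of them, as $\sigma$ varies, come from a single vector of $\pi$. The archimedean derivatives of \cite{AGS} are another source of information, and derivatives have been related to poles of $L$-factors in \cite{Chai,JNY}. To our knowledge, no description of the full Kirillov model was available for $n\geqslant3$. In the Braverman--Kazhdan program, spaces of functions on a group are \emph{defined} by prescribing the poles of their zeta integrals \cite{G+,HY}. Here the space is given in advance, and we prove that it is of this kind.

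The proof does not use derivatives. As in \cite{Jac10}, the Lie algebra $\g$ of $G_n$ acts on the Kirillov model by differential operators. In Section \ref{differential} we show that they preserve the space $V(\pi,\psi)$ of functions satisfying the third condition. If $\pi$ is nearly tempered, these functions are square integrable, so they pair with $K(\tilde\pi,\psi^{-1})$. The key step, Proposition \ref{invariance}, is that this pairing is $\g$-invariant, although integration by parts could a priori leave boundary terms along $\det=0$. A shift of contour removes these terms for one particular element of the enveloping algebra, and the Nullstellensatz then removes them all. In Section \ref{general case} we reach an arbitrary $\pi$ by translation functors, along a chain of irreducible representations.

\section{Notation and Preliminaries}\label{notation}

Let $d=[F:\R]$, let $|\cdot|_F$ be the $d$-th power of the usual absolute value, and let $\psi(x)=\exp(2\pi i\operatorname{tr}_{F/\R}x)$. We put $\nu=|\det|_F$. We fix $n\geqslant2$ and set
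\[m=n-1,\qquad G=G_n,\qquad H=G_m,\]
with $H$ embedded in $G$ by $h\mapsto\diag(h,1)$. Let $N_k$ be the upper triangular unipotent subgroup of $G_k$, with its usual character $\psi$, and let $P=HU$ be the mirabolic subgroup of $G$.

Gothic letters denote complexified Lie algebras. Thus $\n$ belongs to $N_n$, $\p=\h\oplus\uu$, and $\g=\bar\uu\oplus\zz\oplus\p$, where $\zz$ is the centre and $\bar\uu$ is the transpose of $\uu$. We write $\bb$ for the \emph{lower} triangular subalgebra of $\h$. If $F=\C$, each of these algebras is the product of a holomorphic and an antiholomorphic factor. The \emph{first factor} means the holomorphic one if $F=\C$, and the whole algebra if $F=\R$. We write $Xf$ for the right derivative of a function $f$ on $H$ by $X\in U(\h)$.

Representations are Casselman--Wallach representations \cite[Chapter 11]{Wal}, and \emph{generic} and \emph{tempered} representations are assumed irreducible. Whittaker functionals are continuous. On a generic representation they are unique up to a scalar \cite{Sha}, and a Whittaker functional on a subrepresentation always extends to one on the ambient representation \cite[Section 8]{CHM}. A generic representation is an irreducible product $\delta_1\nu^{e_1}\times\dots\times\delta_r\nu^{e_r}$, where the $\delta_i$ are unitary discrete series of $G_1$, or possibly of $G_2$ if $F=\R$, and the $e_i$ are real. We call the $e_i$ its \emph{exponents}. It is \emph{nearly tempered} if $|e_i|<\frac12$ for all $i$.

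Let $\pi$ be a generic representation of $G$, with Whittaker functional $\ell$ and Whittaker model $W(\pi,\psi)$. For $v\in\pi$ and $h\in H$ we put $f_v(h)=\ell(hv)$. The Kirillov model $K(\pi,\psi)$ is the space of the functions $f_v$.

We identify the centre of the enveloping algebra of the first factor of $\h$, by the Harish-Chandra isomorphism, with the ring $Z$ of symmetric polynomials in $\theta=(\theta_1,\dots,\theta_m)$. For $z\in Z$ and $j\in\Z$, put $z^{(j)}(\theta)=z(\theta_1+j,\dots,\theta_m+j)$. As operators on functions on $H$,
\begin{equation}\label{shift}
z\circ\dt^j=\dt^j\circ z^{(j)}.
\end{equation}
The \emph{Capelli operators} are the elements $\prod_i(\theta_i-c)$ with $c\in\C$. We write $\Sigma$ for the set of their products, that is of the elements $p(\theta_1)\cdots p(\theta_m)$ with $p$ a monic polynomial.

Let $C^\infty(\psi)$ be the space of smooth functions on $H$ which transform on the left under $(N_m,\psi)$. We use the Iwasawa decomposition $H=N_mAK_m$, where $A$ consists of the positive diagonal matrices. For $a\in A$ put $\alpha_i=a_i/a_{i+1}$ for $i<m$, $\alpha_m=a_m$, and $\|a\|=\prod_i(\alpha_i+\alpha_i^{-1})$. Notice that $\nu(a)=\prod_i\alpha_i^{di}$. For $t\in\R$, let $\A_t=\A_t(\psi)$ be the space of $f\in C^\infty(\psi)$ such that
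\[|Xf(ak)|\ll_{X,N}\nu(a)^t\prod_{i=1}^m(1+\alpha_i)^{-N}\qquad\text{for all }X\in U(\h),\ N\geqslant0.\]
These spaces decrease as $t$ increases, and we put $\A(\psi)=\bigcup_t\A_t$. By the gauge estimates of \cite{JS90,Jac09}, $K(\pi,\psi)$ is contained in some $\A_t$. Cutting off in the variables $\log\alpha_i$ shows that each element of $\A_t$ is a limit, in $\A_{t-1}$, of functions with compact support modulo $N_m$.

\begin{definition}\label{conormal}
A function $f\in\A(\psi)$ is \emph{conormal} if, for every $t$, there is $z\in\Sigma$ such that $zf\in\A_t$.
\end{definition}

Identify $C^\infty(\psi)$ with $C^\infty(A\times K_m)$. Let $\D$ be the algebra of operators generated by the $a_i^{\pm1}$, the $a_i\,\partial/\partial a_i$, and the differential operators on $K_m$. It contains $\dt^{\pm1}$ and the right derivatives. Each $T\in\D$ is a combination of right derivatives with coefficients in $C^\infty(K_m)[a_i^{\pm1}]$, so there is $c$ such that $T\A_t\subseteq\A_{t-c}$ for all $t$. Its transpose $T^*$, for the bilinear pairing $\int_{N_m\backslash H}ff'$, is an operator of the same kind on $C^\infty(\psi^{-1})$.

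Let $\sigma$ be a generic representation of $H$. For $f\in\A_t$ and $W'\in W(\sigma,\psi^{-1})$ we set
\[I(s,f,W')=\int_{N_m\backslash H}f(h)W'(h)\nu(h)^{s-\frac12}\,dh.\]
This converges in a half plane $\Re(s)>c_\sigma-t$, where it decreases rapidly in vertical strips. The same constant $c_\sigma$ serves for all tempered $\sigma$ \cite[Section 15.2]{Wal}. Let $(\lambda_1,\dots,\lambda_m)$ be the infinitesimal character of $\sigma$ on the first factor. For $z\in Z$, integration by parts gives
\begin{equation}\label{zI}
I(s,zf,W')=z(s,\sigma)I(s,f,W'),\qquad z(s,\sigma)=z(\tfrac12-s-\lambda_1,\dots,\tfrac12-s-\lambda_m).
\end{equation}
If $z\in\Sigma$, the polynomial $z(s,\sigma)$ is monic up to sign, and its degree does not depend on $\sigma$. Hence, if $f$ is conormal, $I(s,f,W')$ is meromorphic on $\C$ and decreases rapidly as $|\Im(s)|\to\infty$ in vertical strips.

Let $L(s,\pi,\sigma)$ be the factor defined by the Langlands parameters, and let
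\[\gamma(s,\pi,\sigma)=\epsilon\, L(1-s,\tilde\pi,\tilde\sigma)/L(s,\pi,\sigma),\]
where the $\epsilon$-factor is a power of $i$. Let $\mathcal L(\pi,\sigma)$ be the space of entire multiples of $L(s,\pi,\sigma)$ which decrease rapidly as $|\Im(s)|\to\infty$ in vertical strips. Put $\iota(g)={}^tg^{-1}$ and $\widetilde W(g)=W(w\,\iota(g))$, with $w$ the antidiagonal permutation matrix. We use the following results of Jacquet and Shalika (\cite{JS90}, \cite[Section 2]{Jac09}; see also \cite{CPS04}), for generic $\pi$ and $\sigma$, $W\in W(\pi,\psi)$ and $W'\in W(\sigma,\psi^{-1})$.
\begin{itemize}
\item[(RS1)] $I(s,W,W')\in\mathcal L(\pi,\sigma)$.
\item[(RS2)] $I(1-s,\widetilde W,\widetilde{W'})=\omega_\sigma(-1)^m\gamma(s,\pi,\sigma)I(s,W,W')$.
\item[(RS3)] The functions $I(s,W,W')/L(s,\pi,\sigma)$ have no common zero.
\end{itemize}

We also use the Whittaker--Plancherel formula (\cite[Section 15.9]{Wal}, \cite[Section 2.14]{BP}) for $H^1=\ker\nu$. After a choice of orthonormal bases it takes the following form. There are a measure space $\Omega$ and a measurable family of functions $W_\omega\in W(\sigma_\omega,\psi^{-1})$, with $\sigma_\omega$ tempered and trivial on the positive scalars, such that
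\begin{equation}\label{plancherel}
\int_{N_m\backslash H^1}|g|^2=\int_\Omega\Big|\int_{N_m\backslash H^1}gW_\omega\Big|^2d\omega
\end{equation}
for every $\psi$-equivariant $g$ on $H^1$ which decreases rapidly with all its derivatives. It applies to the restriction of any $f\in\A(\psi)$ to a coset of $H^1$. By Mellin inversion, $f\in\A(\psi)$ is therefore determined by its integrals against the tempered representations.

In particular, the map $v\mapsto f_v$ is injective. Indeed, its kernel is stable under $P$, and by (RS2) it is also stable under $\iota(P)$.

\section{Kirillov models and differential operators}\label{differential}

\subsection{The action of the Lie algebra}

We first extend the action of $\g$ from $K(\pi,\psi)$ to all of $C^\infty(\psi)$. The results of this subsection are essentially known, compare \cite{Kos78,Jac10}. Put $\n_\psi=\{X-d\psi(X):X\in\n\}$. We say that $\n_\psi$ acts locally nilpotently on a module if each vector is killed by all sufficiently long products of its elements.

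\begin{lemma}\label{free}
Let $M$ be a right $U(\p)$-module on which $\n_\psi$ acts locally nilpotently, and let $M_0$ be the subspace killed by $\n_\psi$. Then the map $M_0\otimes U(\bb)\to M$ is bijective.
\end{lemma}
\begin{proof}
We take $F=\R$; for $F=\C$ one treats the two factors in turn. Let $E_{ij}$ be the elementary matrices, and put $y_k=E_{kn}-d\psi(E_{kn})$ for $k\leqslant m$. Let $M^r$ be the subspace killed by the monomials of degree $r+1$ in the $y_k$. Then $M^r/M^{r-1}$ embeds in the space of homogeneous polynomials of degree $r$ on $\uu$ with values in $M^0$. We have $[E_{mj},y_k]=\delta_{jk}(c+y_m)$ with $c=d\psi(E_{mn})\neq0$. So $E_{mj}$ maps $M^r$ to $M^{r+1}$, and acts on these polynomials as a nonzero multiple of the $j$-th coordinate. Consequently
\[M=\bigoplus_{r_1,\dots,r_m\geqslant0}M^0E_{m1}^{r_1}\cdots E_{mm}^{r_m},\]
each summand being a copy of $M^0$. The space $M^0$ is a module over the mirabolic subalgebra of $\h$, and we conclude by induction on $n$.
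\end{proof}

\begin{prop}\label{operators}
Let $\pi$ be a generic representation of $G$.
\begin{enumerate}
\item A differential operator on $C^\infty(\psi)$ which vanishes on $K(\pi,\psi)$ is zero.
\item Let $E$ be a finite dimensional algebraic representation of the real group $G$, and let $\ell'$ be a Whittaker functional on $E\otimes\pi$. For $e\in E$ there is a unique $T_e\in\D$ such that $\ell'(he\otimes hv)=(T_ef_v)(h)$ for all $v$ and $h$. The map $e\otimes f\mapsto T_ef$ is $H$-equivariant.
\end{enumerate}
\end{prop}
\begin{proof}
Let $M$ be the module of continuous functionals on $\pi$ which are killed by all long products of elements of $\n_\psi$. Then $M_0=\C\ell$, so $X\mapsto\ell\circ X$ is a bijection from $U(\bb)$ to $M$, by Lemma \ref{free}.

A differential operator $T$ satisfies $Tf(1)=Xf(1)$ for some $X\in U(\bb)$. If $T$ kills $K(\pi,\psi)$ then $\ell\circ X=0$, so $X=0$. The same applies to the right translates of $T$, which proves (1).

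Since $\n$ acts nilpotently on $E$, the functional $\ell'(e\otimes\cdot)$ lies in $M$. It is thus $\ell\circ X(e)$ for a linear map $X:E\to U(\bb)$. Hence $\ell'(he\otimes hv)=(X_hf_v)(h)$ with $X_h=\Ad(h)^{-1}X(he)$, and this defines an element of $\D$. Uniqueness and equivariance follow from (1).
\end{proof}

Applying this to the map $\g\otimes\pi\to\pi$ followed by $\ell$, we get operators $D^\pi_X\in\D$ with $f_{Xv}=D^\pi_Xf_v$. By (1), any identity between differential operators which holds on $K(\pi,\psi)$ holds on $C^\infty(\psi)$. So $D^\pi$ is an $H$-equivariant action of $\g$ on $C^\infty(\psi)$, with the infinitesimal character of $\pi$. The algebra $\h$ acts by right derivatives, and $X\in\uu$ acts by multiplication by $d\psi(\Ad(h)X)$. When $\pi$ is understood we write $Xf$ for $D^\pi_Xf$.

\begin{lemma}\label{transpose}
For $X\in\g$, the operator $D^{\tilde\pi}_X$ on $C^\infty(\psi^{-1})$ is $-(D^\pi_X)^*$.
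\end{lemma}
\begin{proof}
Both formulas define $H$-equivariant actions of $\g$. They agree on $\p$ and have the same infinitesimal character $\chi$. Let $M$ be the quotient of $U(\g)$ by the right ideal generated by $\n_{\psi^{-1}}$ and $\ker\chi$. For each action, the map sending $X\in U(\g)$ to the functional $f\mapsto Xf(1)$ factors through $M$. By Kostant's theorem \cite[Section 3]{Kos78}, the space of Whittaker vectors of $M$ is the line spanned by $1$. So $U(\bb)$ maps onto $M$, by Lemma \ref{free}. The two actions thus agree at the point $1$, and everywhere by equivariance.
\end{proof}

\subsection{Two determinants}

The element $\Delta$ below is the classical semi-invariant of the mirabolic algebra. Let $(\mu_1,\dots,\mu_n)$ be the infinitesimal character of $\pi$ on the first factor, and put
\[z_\pi=\prod_{i=1}^m\prod_{j=1}^n(\theta_i-\mu_j-\tfrac12)\in\Sigma.\]
A character $\chi$ of $F^\times$ with infinitesimal character $a$ on the first factor satisfies $\gamma(s,\chi x^{-1})=c(s+a-1)\gamma(s,\chi)$, with a constant $c\neq0$ which depends only on $F$. By multiplicativity of $\gamma$-factors, there is therefore $c\neq0$, independent of $s$ and $\sigma$, such that
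\begin{equation}\label{gamma ratio}
z_\pi(s,\sigma\dt^{-1})=c\,\frac{\gamma(s,\pi,\sigma\dt^{-1})}{\gamma(s,\pi,\sigma)}.
\end{equation}

\begin{prop}\label{determinants}
There are elements $\Delta$ and $\bD$ of $U(\g)$, on which $H$ acts by $\dt$ and $\dt^{-1}$ respectively, such that $\bD$ commutes with $\bar\uu$, and such that, up to nonzero constants,
\[\Delta f=\dt\cdot f,\qquad\bD f=\dt^{-1}\cdot z_\pi f\qquad(f\in C^\infty(\psi)).\]
\end{prop}
\begin{proof}
In the symmetric algebra of the first factor of $\p$, consider the matrix $Y=(E_{ij})_{i,j\leqslant m}$ and the column $x=(E_{in})_{i\leqslant m}$. Let $\Delta$ be the symmetrization of $\det(x,Yx,\dots,Y^{m-1}x)$. It transforms under $H$ by $\dt$. Its degree is $m(m+1)/2$, which is also the height of its weight.

Expand $\Delta$ in a Poincar\'e--Birkhoff--Witt basis of $U(\n)U(\bb)$. A monomial containing a non-simple positive root vector is killed by $\ell$. Comparing degree and height, the only other monomial which can occur is $\prod_iE_{i,i+1}^{\,i}$, and its coefficient is $\pm1$. So $\ell\circ\Delta$ is a nonzero multiple of $\ell$, which gives the first formula.

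Put $\bD=\iota(\Delta)$. For $W\in W(\pi,\psi)$ we have $(\bD W)^{\sim}=\Delta\widetilde W$, which on $H$ is a multiple of $\dt\cdot\widetilde W$. Moreover $\dt\cdot\widetilde{W'}=\pm(\dt^{-1}W')^\sim$. Applying (RS2) to $\sigma$ and to $\sigma\dt^{-1}$, we obtain
\[\gamma(s,\pi,\sigma)I(s,\bD W,W')=c\,\gamma(s,\pi,\sigma\dt^{-1})I(s,W,\dt^{-1}W')\]
with a constant $c\neq0$. By \eqref{zI} and \eqref{gamma ratio}, the functions $\bD W$ and $\dt^{-1}z_\pi W$ have the same integrals up to a nonzero constant. This proves the second formula on $K(\pi,\psi)$. Both formulas extend to $C^\infty(\psi)$ by Proposition \ref{operators}.
\end{proof}

By \eqref{shift}, the operator $\Delta^k\bD^k$ is a nonzero multiple of $z_{\pi,k}=z_\pi z_\pi^{(-1)}\cdots z_\pi^{(1-k)}\in\Sigma$. If $K(\pi,\psi)\subseteq\A_{t}$, it follows that
\begin{equation}\label{K conormal}
z_{\pi,k}K(\pi,\psi)\subseteq\dt^kK(\pi,\psi)\subseteq\A_{t+k/d}.
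\end{equation}
In particular, the elements of $K(\pi,\psi)$ are conormal.

\subsection{Functions with prescribed poles}

\begin{definition}
We write $V(\pi,\psi)$ for the space of conormal $f\in\A(\psi)$ such that $I(s,f,W')/L(s,\pi,\sigma)$ is entire for all tempered $\sigma$ and all $W'\in W(\sigma,\psi^{-1})$.
\end{definition}

It contains $K(\pi,\psi)$, by (RS1) and \eqref{K conormal}. A tempered representation can be written as $\delta_1\nu^{i\tau_1}\times\dots\times\delta_r\nu^{i\tau_r}$, with real $\tau_j$ and unitary discrete series $\delta_j$ of real infinitesimal character. We say that it is in \emph{general position} if the $\tau_j$ are distinct.

\begin{lemma}\label{families}
Let $f$ be conormal. If the quotients $I(s,f,W')/L(s,\pi,\sigma)$ are entire for all tempered $\sigma$ in general position, then they are entire for all generic $\sigma$.
\end{lemma}
\begin{proof}
Each generic representation belongs to a family $\sigma_{\mathbf s}=\delta_1\nu^{s_1}\times\dots\times\delta_r\nu^{s_r}$, with $\mathbf s\in\C^r$ and the $\delta_j$ as above. Its Whittaker functions are values of Jacquet integrals $W_{\mathbf s}$, which are entire in $\mathbf s$ and of moderate growth, locally uniformly in $\mathbf s$ \cite[Section 15.4]{Wal}.

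For $z\in\Sigma$, the polynomial $z(\frac12,\sigma_{\mathbf s})$ is a product of affine functions, each of a single variable $s_j$. By \eqref{zI} and conormality, the function
\[\Phi(\mathbf s)=I(\tfrac12,f,W_{\mathbf s})\Big/\prod_jL(\tfrac12+s_j,\pi,\delta_j)\]
is therefore meromorphic on $\C^r$, with poles on a locally finite union of hyperplanes $s_j=c$.

Suppose that one of these hyperplanes is polar. The leading Laurent coefficient along it is a nonzero meromorphic function. So it is finite and nonzero at some point $(c+i\tau_1,\dots,c+i\tau_r)$ which lies on no other polar hyperplane, where $\tau_j=0$ and the $\tau_k$ are real and distinct. Then $\Phi$ has a pole on the line through this point in the direction $(1,\dots,1)$, contrary to the hypothesis. Thus $\Phi$ is entire.
\end{proof}

The next proposition transfers properties of Kirillov models to the spaces $V(\pi,\psi)$, with no need to compute the operators involved.

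\begin{prop}\label{transfer}
Let $\pi$ and $\pi_0$ be generic representations of $G$. Let $E$ be the trivial representation of $H$, its standard representation, the dual of this, or a complex conjugate of one of them. Let $T_e\in\D$, for $e\in E$, define an $H$-equivariant map $E\otimes C^\infty(\psi)\to C^\infty(\psi)$. If all the $T_e$ map $K(\pi,\psi)$ to $K(\pi_0,\psi)$, then they map $V(\pi,\psi)$ to $V(\pi_0,\psi)$.
\end{prop}
\begin{proof}
Let $f\in V(\pi,\psi)$. We first show that $T_ef$ is conormal. Let $c$ be such that $T_e\A_t\subseteq\A_{t-c}$ for all $e$ and $t$. Given $t$, choose $z\in\Sigma$ with $zf\in\A_t$. Then $z$ kills the $\h$-module $M=(U(\h)f+\A_t)/\A_t$.

By Kostant's theorem (\cite[Theorem 5.1]{Kos75}, \cite[Section 2]{BG}), any $\zeta\in Z$, acting on $E\otimes M$, is a root of $\prod_\epsilon(X-\zeta(\theta+\epsilon))$. Here $\epsilon$ runs over the weights of $E$ on the first factor, and the coefficients of the polynomial, which lie in $Z$, act on $M$. For $\zeta=z^{(-1)}zz^{(1)}\in\Sigma$, each $\zeta(\theta+\epsilon)$ is divisible by $z$. So a power of $\zeta$ kills $E\otimes M$, and hence sends $T_ef$ into $\A_{t-c}$.

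Now let $\sigma$ be tempered and in general position. We claim that $E\otimes\sigma$ is a direct sum of generic representations $\sigma_l$. We may suppose that $E$ is nontrivial. Then $E\otimes\sigma$ has a filtration whose quotients are obtained by tensoring one factor of $\sigma$ with the corresponding block of $E$. The tensor product of a discrete series of $\GL_2(\R)$ with $\C^2$ is the sum of two irreducible essentially tempered representations with different infinitesimal characters. As the $\tau_j$ are distinct, the resulting induced representations are irreducible and have distinct infinitesimal characters. This proves the claim.

The map $e\otimes W'\mapsto\nu^{\frac12-s}T_e^*(\nu^{s-\frac12}W')$, from $E\otimes\sigma$ to $C^\infty(\psi^{-1})$, is continuous, $H$-equivariant and polynomial in $s$. By uniqueness of Whittaker functionals there are polynomials $p_l$ such that, for all conormal $g$,
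\begin{equation}\label{sum}
I(s,T_eg,W')=\sum_lp_l(s)I(s,g,W'_l).
\end{equation}
Here $W'_l\in W(\sigma_l,\psi^{-1})$ corresponds to the $l$-th component of $e\otimes W'$.

For $g\in K(\pi,\psi)$, the left side is an entire multiple of $L(s,\pi_0,\sigma)$, by (RS1). Taking finite sums of tensors $e\otimes W'$, we can make one component $W'_l$ arbitrary and the others zero. So (RS3) shows that $p_l(s)L(s,\pi,\sigma_l)/L(s,\pi_0,\sigma)$ is entire for each $l$.

By Lemma \ref{families}, $I(s,f,W'_l)/L(s,\pi,\sigma_l)$ is entire. Hence \eqref{sum} with $g=f$ shows that $I(s,T_ef,W')/L(s,\pi_0,\sigma)$ is entire. A second use of Lemma \ref{families} gives $T_ef\in V(\pi_0,\psi)$.
\end{proof}

\begin{corollary}\label{g stable}
The space $V(\pi,\psi)$ is stable under the action $D^\pi$ of $\g$.
\end{corollary}
\begin{proof}
The centre acts by scalars, and for $\h$ we integrate by parts. For $\uu$ and $\bar\uu$ we apply Proposition \ref{transfer} with $\pi_0=\pi$.
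\end{proof}

\section{Extension of Whittaker functions}

\subsection{Growth conditions}

For $g\in\A(\psi)$ and $g'\in\A(\psi^{-1})$, we put
\[\widehat g(s,\omega)=I(\tfrac12+s,g,W_\omega),\qquad\widehat{g'}(s,\omega)=I(\tfrac12+s,g',\overline{W_\omega}).\]
These are Mellin transforms along the positive scalars. Suppose that each $\widehat g(s,\omega)$ continues holomorphically to $\Re(s)\geqslant c$, with rapid decrease in vertical strips. We can then move the contour of Mellin inversion to $\Re(s)=c$. Parseval's formula and \eqref{plancherel} give
\begin{equation}\label{norm}
\|\nu^cg\|^2=\frac1{2\pi}\int_\Omega\int_\R|\widehat g(c+iy,\omega)|^2\,dy\,d\omega,
\end{equation}
where $\|\cdot\|$ is the norm of $L^2=L^2(N_m\backslash H,\psi^{\pm1})$, and both sides may be infinite. If $g'$ satisfies the same hypothesis at $-c$, and if $\nu^cg$ and $\nu^{-c}g'$ lie in $L^2$, then likewise
\begin{equation}\label{parseval}
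\int_{N_m\backslash H}gg'=\frac1{2\pi i}\int_\Omega\int_{\Re(s)=c}\widehat g(s,\omega)\,\widehat{g'}(-s,\omega)\,ds\,d\omega.
\end{equation}

We can now state the main result in full.

\begin{thm}\label{main}
Let $\pi$ be a generic representation of $G$, and let $f\in\A(\psi)$. In the statements below, $\sigma$ runs over the tempered representations of $H$, and $W'$ over $W(\sigma,\psi^{-1})$. The following are equivalent.
\begin{enumerate}
\item[(i)] $f\in K(\pi,\psi)$.
\item[(ii)] Each $I(s,f,W')$ lies in $\mathcal L(\pi,\sigma)$, and there is $\tilde f\in\A(\psi^{-1})$ such that
\[I(1-s,\tilde f,\widetilde{W'})=\omega_\sigma(-1)^m\gamma(s,\pi,\sigma)I(s,f,W')\]
for all $\sigma$ and $W'$, when $-\Re(s)$ is large.
\item[(iii)] Each $I(s,f,W')$ lies in $\mathcal L(\pi,\sigma)$, and there are arbitrarily large $c$ such that
\[\int_\Omega\int_\R|\widehat{Xf}(-c+iy,\omega)|^2\,dy\,d\omega<\infty\qquad\text{for all }X\in U(\h).\]
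\item[(iv)] $f\in V(\pi,\psi)$.
\end{enumerate}
\end{thm}

Here we prove that each condition implies the next. The substance of the theorem is that (iv) implies (i), which is proved in Sections \ref{nearly tempered} and \ref{general case}.

\begin{proof}[Proof that (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)]
The first implication is (RS1) and (RS2).

Assume (ii). By integration by parts, the pair $(Xf,\iota(X)\tilde f)$ satisfies (ii) as well. For tempered $\sigma$, the function $\gamma(\frac12+s,\pi,\sigma)^{-1}$ is, up to a power of $i$, a product of at most $nm$ quotients
\[\Gamma_k(\tfrac12+s+e+\kappa+i\tau)\big/\Gamma_k(\tfrac12-s-e+\kappa-i\tau).\]
Here $k$ is $\R$ or $\C$, $e$ is an exponent of $\pi$, $\kappa\in\frac12\Z_{\geqslant0}$ and $\tau\in\R$. Take $c$ larger than all the exponents, and not congruent to any of them modulo $\frac12\Z$. By Stirling's formula these quotients are bounded on $\Re(s)=-c$, uniformly in $\kappa$ and $\tau$. Formula \eqref{plancherel} remains true for the family $\widetilde{W_\omega}$, by the change of variable $h\mapsto w\,\iota(h)$. So the integral in (iii) is at most a constant times $\|\nu^c\iota(X)\tilde f\|^2$. This is finite for all $X$ once $c$ is large.

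Assume (iii). Let $f\in\A_t$, and let $c$ be as in (iii). By \eqref{K conormal} and (RS3), for $k$ large the element $z=z_{\pi,k}$ is such that $z(s,\sigma)L(s,\pi,\sigma)$ is holomorphic on $\Re(s)\geqslant\frac12-c$ for all tempered $\sigma$. So \eqref{norm} shows that $\nu^{-c}zf$ and all its right derivatives lie in $L^2$.

Let $B$ be a compact neighbourhood of $1$ in $H$. The fibres of $akB\to N_m\backslash H$ have measure at most a fixed power of $\|a\|$, up to a constant. The Sobolev inequality on $B$ therefore gives
\[|Xzf(ak)|\ll_X\nu(a)^c\|a\|^R,\]
with $R$ depending only on $m$ and $F$. We have $\|a\|\ll\nu(a)^{-m}\prod_i(1+\alpha_i)^N$ for some $N$. Taking the geometric mean with the estimates which express that $zf\in\A_t$, we get $zf\in\A_{(c+t-mR)/2}$. As $c$ is arbitrarily large, $f$ is conormal.
\end{proof}

\begin{rem}
The condition on poles does not suffice by itself. For $n=2$ and $F=\R$, take $f(x)=\phi(x)\exp(i\log^2|x|)$, with $\phi\in C_c^\infty(\R)$ equal to $1$ near $0$. This function lies in $\A(\psi)$ and its Mellin transforms are entire, but it is not conormal.
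\end{rem}

\subsection{The case of nearly tempered representations}\label{nearly tempered}

In this subsection $\pi$ is nearly tempered. So there is $\varepsilon>0$ such that $L(\frac12+s,\pi,\sigma)$ and $L(\frac12+s,\tilde\pi,\sigma)$ are holomorphic on $\Re(s)\geqslant-\varepsilon$ for all tempered $\sigma$.

\begin{lemma}\label{L2}
The space $V(\pi,\psi)$ is contained in $L^2$.
\end{lemma}
\begin{proof}
We use the classical division inequality. If $p$ is a monic polynomial of degree $r$, and $\varphi$ is holomorphic near the closed disc of radius $\varepsilon$ about $s$, then
\[|\varphi(s)|^2\leqslant\frac{\varepsilon^{-2r}}{2\pi}\int_0^{2\pi}|(p\varphi)(s+\varepsilon e^{i\vartheta})|^2\,d\vartheta.\]
(On the unit circle $|\prod(u-u_j)|=|\prod(1-\bar u_ju)|$, and the second polynomial has value $1$ at $0$.)

Let $f\in V(\pi,\psi)$. Choose $z\in\Sigma$ such that $zf\in\A_t$, with $t$ so large that $\nu^{\pm\varepsilon}zf\in L^2$. The function $\widehat f(s,\omega)$ is holomorphic on $\Re(s)\geqslant-\varepsilon$. By \eqref{zI}, $\widehat{zf}(s,\omega)$ is, up to sign, its product with a monic polynomial whose degree $r$ does not depend on $\omega$. We apply the inequality at $s=iy$, and integrate over $y$ and $\omega$. By \eqref{norm},
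\[\|f\|^2\leqslant\varepsilon^{-2r}\sup_{|c|\leqslant\varepsilon}\|\nu^czf\|^2<\infty.\qedhere\]
\end{proof}

Put $V=V(\pi,\psi)$ and $K'=K(\tilde\pi,\psi^{-1})$, which we identify with $\tilde\pi$. Both are $\g$-modules contained in $L^2$. By the closed graph theorem, $\|\cdot\|$ is a continuous norm on $\tilde\pi$. We define
\[\langle f,f'\rangle=\int_{N_m\backslash H}ff'\qquad(f\in V,\ f'\in K').\]
This pairing is invariant under $\zz$ and $\uu$, which act by opposite multiplications. It is invariant under $\h$, because $f$ and $f'$ are smooth vectors for $H$ in $L^2$. The problem is its invariance under $\bar\uu$. We first treat the element $\bD$.

\begin{lemma}\label{contour}
There is a constant $c\neq0$ such that $\langle\bD f,f'\rangle=c\langle f,\bD f'\rangle$ for all $f\in V$ and $f'\in K'$.
\end{lemma}
\begin{proof}
Put $z=z_\pi^{(1)}$. Its transpose is $z^*(\theta)=z(-\theta)=\pm z_{\tilde\pi}(\theta)$. By Proposition \ref{determinants} and \eqref{shift}, up to nonzero constants, $\bD f=z(\dt^{-1}f)$ and $\bD f'=\dt^{-1}z^*f'$. With $g=\dt^{-1}f$, we must show that
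\[\int(zg)f'=\int g\,(z^*f').\]
We apply \eqref{parseval} to the left side on the line $\Re(s)=0$, and to the right side on the line $\Re(s)=1/d$. This is allowed because $|\dt|=\nu^{1/d}$, while $f,\bD f\in V$ and $f',\bD f'\in K'$. Write $\sigma=\sigma_\omega$. In both cases the integrand is
\[z_\pi(\tfrac12+s,\sigma\dt^{-1})\;I(\tfrac12+s,f,\dt^{-1}W_\omega)\;I(\tfrac12-s,f',\overline{W_\omega}).\]
The two integrals in this product are entire multiples of $L(\frac12+s,\pi,\sigma\dt^{-1})$ and $L(\frac12-s,\tilde\pi,\tilde\sigma)$. By \eqref{gamma ratio}, the product is an entire multiple of
\[L(\tfrac12+s,\pi,\sigma)\,L(\tfrac12-s,\tilde\pi,\tilde\sigma\dt).\]
Now $\tilde\sigma\dt$ is the twist of a tempered representation by $\nu^{1/d}$. So the integrand is holomorphic for $0\leqslant\Re(s)\leqslant1/d$. It decreases rapidly in this strip, and the two contour integrals are equal for every $\omega$.
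\end{proof}

\begin{prop}\label{invariance}
The pairing $\langle\ ,\ \rangle$ on $V\times K'$ is $\g$-invariant.
\end{prop}
\begin{proof}
For $Y\in\bar\uu$ put $\beta_Y(f,f')=\langle Yf,f'\rangle+\langle f,Yf'\rangle$, and let
\[\mathcal N=\{f'\in K':\beta_Y(f,f')=0\text{ for all }f\in V\text{ and }Y\in\bar\uu\}.\]
This is a closed subspace of $\tilde\pi$, and we show in four steps that it is all of $\tilde\pi$.

\emph{Step 1: $\mathcal N$ is stable under $\uu$ and $\bD$.} Let $X\in\uu$. The pairing is invariant under $X$ and under $[X,Y]\in\zz\oplus\h$. Hence $\beta_Y(f,Xf')=-\beta_Y(Xf,f')$. Since $\bD$ commutes with $Y$, Lemma \ref{contour} gives $c\,\beta_Y(f,\bD f')=\beta_Y(\bD f,f')$. Finally, $Xf$ and $\bD f$ lie in $V$ by Corollary \ref{g stable}.

\emph{Step 2: there is $z\in\Sigma$ such that $zK'\subseteq\mathcal N$.} By Lemma \ref{transpose},
\[\int(Yf)\varphi+\int f\,(Y\varphi)=0\]
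for $f\in V$ and $\varphi\in C^\infty(\psi^{-1})$ of compact support modulo $N_m$. Choose $t$ such that the identity and the elements of $\bar\uu$ map $\A_{t-1}(\psi^{-1})$ continuously to $L^2$. This choice does not depend on $f$. As $f$ and $Yf$ lie in $L^2$, the equality extends by approximation to all $\varphi\in\A_t(\psi^{-1})$. So $\mathcal N$ contains $K'\cap\A_t(\psi^{-1})$, and the assertion follows from \eqref{K conormal}.

\emph{Step 3: $\bD^kK'\subseteq\mathcal N$ for $k$ large.} Proposition \ref{determinants} and \eqref{shift} give $\bD\zeta=\zeta^{(1)}\bD$ on $K'$, for all $\zeta\in Z$. In particular $\bD^kK'$ is a $Z$-module. For $0\leqslant j\leqslant k$, the first two steps give
\[z^{(j)}\bD^kK'=\bD^jz\,\bD^{k-j}K'\subseteq\mathcal N.\]
Write $z=\prod_ip(\theta_i)$. At a given point $\theta$, at most $m\deg(p)$ of the polynomials $z^{(j)}$ vanish. If $k\geqslant m\deg(p)$, then $z^{(0)},\dots,z^{(k)}$ have no common zero, so they generate the unit ideal of $Z$. This proves the assertion.

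\emph{Step 4.} Let $K'_0$ be the Harish-Chandra module of $\tilde\pi$. By Steps 1 and 3, $\mathcal N$ contains $M=U(\uu)\bD^kK'_0$. The line $\C\bD^k$ is normalized by $\bar\uu\oplus\zz\oplus\h$, so $M$ is stable under $\g$. It is also stable under $\diag(-1,1,\dots,1)$, hence it is a Harish-Chandra submodule. The differential operator $\bD^k$ is nonzero, because $z_{\tilde\pi,k}$ is nonzero. By Proposition \ref{operators}(1) and density of $K'_0$, we get $M\neq0$. As $\tilde\pi$ is irreducible, $M=K'_0$, and thus $\mathcal N=K'$.
\end{proof}

\begin{prop}\label{base}
If $\pi$ is nearly tempered, then $V(\pi,\psi)=K(\pi,\psi)$.
\end{prop}
\begin{proof}
The unitary representation of $P$ on $L^2$ is irreducible, so $K(\pi,\psi)$ and $K'$ are dense in their $L^2$-spaces. The restriction of $\langle\ ,\ \rangle$ to $K(\pi,\psi)\times K'$ is therefore nonzero. It is continuous, and invariant under $\g$ and $H$, hence under $G$. So it is a nonzero multiple of the canonical pairing of $\pi$ and $\tilde\pi$.

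Let $f\in V$, and consider the functional $\langle f,\cdot\rangle$ on $\tilde\pi$. By Proposition \ref{invariance}, its derivative by $X\in U(\g)$ is $\langle Xf,\cdot\rangle$. Thus all its derivatives are continuous for one and the same norm $\|\cdot\|$. Dominate this norm by a $G$-continuous Hilbert norm on $\tilde\pi$, with completion $\mathcal H$. Then $\langle f,\cdot\rangle$ is a smooth vector of the dual of $\mathcal H$. By the Casselman--Wallach theorem it is given by a vector of $\pi$.

So there is $v\in\pi$ such that $f-f_v$ is orthogonal to $K'$. By density, $f=f_v$.
\end{proof}

\subsection{The general case}\label{general case}

We use the translation principle of Jantzen and Zuckerman \cite{Zuc}, for the standard representation $E=\C^n$ of $G$ (the holomorphic one if $F=\C$). For generic $\pi$ and $\pi_0$, let $Y$ be the generalized eigenspace of the centre of $U(\g)$ in $E\otimes\pi_0$, for the infinitesimal character of $\pi$. We say that $\pi$ is a \emph{pure translate} of $\pi_0$ if $Y\neq0$ and all composition factors of $Y$ are isomorphic to $\pi$.

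\begin{prop}\label{translation}
If $\pi$ is a pure translate of $\pi_0$ and $V(\pi_0,\psi)=K(\pi_0,\psi)$, then $V(\pi,\psi)=K(\pi,\psi)$.
\end{prop}
\begin{proof}
Choose an embedding $j:\pi\to Y\subseteq E\otimes\pi_0$. It corresponds to a morphism $E^*\otimes\pi\to\pi_0$. By Proposition \ref{operators}, this morphism is given in the Kirillov models by operators $T_{e^*}\in\D$, for $e^*\in E^*$. The restriction of $E^*$ to $H$ is the sum of the dual standard representation and the trivial one. By Proposition \ref{transfer}, the $T_{e^*}$ therefore map $V(\pi,\psi)$ to $V(\pi_0,\psi)=K(\pi_0,\psi)\simeq\pi_0$.

They thus define a map $J:V(\pi,\psi)\to E\otimes\pi_0$ with $J(f_v)=j(v)$. The $\g$-equivariance of $j$ is expressed by identities between differential operators, so $J$ is $\g$-equivariant as well. In particular, it takes values in $Y$.

Let $\ell'$ be a Whittaker functional on the direct summand $Y$ of $E\otimes\pi_0$, and write $\ell'\circ j=c\,\ell$. By Proposition \ref{operators}(2) for $\pi_0$, the function $h\mapsto\ell'(hJ(f))$ is obtained from $f$ by a differential operator. This operator equals $c$ on $K(\pi,\psi)$, hence everywhere:
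\begin{equation}\label{recover}
\ell'(hJ(f))=c\,f(h)\qquad(f\in V(\pi,\psi),\ h\in H).
\end{equation}

Fix $f\in V(\pi,\psi)$, and let $\xi$ be the image of $J(f)$ in $Q=Y/j(\pi)$. By \eqref{recover} with $c=0$, every Whittaker functional on $Q$ vanishes on $H\xi$. Suppose that $\xi\neq0$. The subrepresentation which it generates has a quotient isomorphic to $\pi$, in which $\xi$ has an image $v\neq0$. The Whittaker functional of this quotient extends to $Q$. So $f_v=0$, a contradiction.

Thus $J(f)=j(v)$ for some $v\in\pi$. We can choose $\ell'$ with $c=1$, and then \eqref{recover} gives $f=f_v$.
\end{proof}

To find enough pure translates, we recall when a product of discrete series is irreducible. If $F=\C$ and $a-b\in\Z$, let $[b,a]$ be the character $x^b\bar x^a$. If $F=\R$ and $a-b\in\Z_{>0}$, let $[b,a]$ be the essentially square integrable representation of $G_2$ with infinitesimal character $(a,b)$, and put $[a,a]=|\cdot|^a\times\sgn|\cdot|^a$. We call these representations \emph{segments}. The exponent of $[b,a]$ is $\Re(a+b)/2$.

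For complex numbers, write $u\prec u'$ if $u'-u\in\Z_{>0}$. We say that $[b',a']$ \emph{dominates} $[b,a]$ if $b\prec b'$ and $a\prec a'$. By \cite{SV} (see also \cite{Moe}), a product of segments and, if $F=\R$, of characters is irreducible if and only if the following hold:
\begin{enumerate}
\item[(a)] no segment dominates another;
\item[(b)] for each character $|\cdot|^c\sgn^\epsilon$ and each segment $[b,a]$, neither $c\prec b$ nor $a\prec c$;
\item[(c)] no quotient of two of the characters equals $x^k\sgn(x)$ with $k$ a nonzero integer.
\end{enumerate}
The product is then generic, and does not depend on the order of the factors.

\begin{lemma}\label{chain}
Let $\pi$ be generic with smallest exponent $e_0$, and suppose that it has an exponent $\geqslant e_0+1$. Then $\pi$ is a pure translate of a generic representation $\pi_0$ whose exponents are all $\geqslant e_0$.
\end{lemma}
\begin{proof}
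If $\pi_0$ is a product of essentially discrete series, then $E\otimes\pi_0$ has a filtration whose quotients are obtained by changing one factor. A character $\chi$ is replaced by $x\chi$. A discrete series $[b,a]$ of $\GL_2(\R)$ is replaced by $[b+1,a]$ or by $[b,a+1]$. In each case one entry of the infinitesimal character on the first factor is raised by $1$.

We shall obtain $\pi_0$ from $\pi$ by lowering an entry $u$ to $u-1$. It is then enough to check that $\pi_0$ is irreducible, and that raising any of its entries equal to $u-1$ gives back the factors of $\pi$.

Write $\pi$ as a product of segments and characters. If $F=\R$, we group as many pairs $|\cdot|^a,\ \sgn|\cdot|^a$ as possible into segments $[a,a]$. The entries of each factor lie in a single class in $\C/\Z$, and different classes do not interact. So we fix a class containing a factor of exponent $\geqslant e_0+1$, and consider only the factors in this class. Let $e$ be their largest exponent. We compare elements of the class by their real parts. By (b), each character $|\cdot|^c\sgn^\epsilon$ and each segment $[b,a]$ satisfy $b\leqslant c\leqslant a$. By (c) and the grouping, the quotient of any two of the characters is a power of $x$.

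\emph{Case 1: some segment has exponent $\geqslant e-\frac12$.} This always holds if $F=\C$. Among the segments for which $a+b$ is largest, choose $[b,a]$ with $b$ smallest, and replace it by $[b-1,a]$. The new exponent is at least $e-1\geqslant e_0$. A segment dominating $[b-1,a]$ would contradict the maximality of $a+b$. A segment dominated by $[b-1,a]$ would be dominated by $[b,a]$. Conditions (b) and (c) persist, so $\pi_0$ is irreducible.

Suppose that $b-1$ is an entry of another factor. If $F=\R$, it is not the entry of a character, by (b), nor the upper end of a segment, by (a). So in all cases the factor is a segment $[b-1,a']$. We have $a'\geqslant a$ by (a), and $a'<a+1$ by the choice of $[b,a]$. This factor is therefore a copy of $[b-1,a]$, and raising its entry $b-1$ gives $\pi$.

\emph{Case 2: all segments have exponent $\leqslant e-1$.} Then $F=\R$, and $e$ is the exponent of a character $\chi=|\cdot|^c\sgn^\epsilon$. We replace it by $x^{-1}\chi$, which has exponent $e-1\geqslant e_0$. Each segment $[b,a]$ satisfies $a\geqslant c$ and $a+b\leqslant2c-2$, hence $b\leqslant c-2$. So (b) persists, as do (a) and (c), and $c-1$ is not an entry of a segment. Any character with entry $c-1$ equals $x^{-1}\chi$, and raising it gives $\pi$.
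\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We must show that $V(\pi,\psi)=K(\pi,\psi)$. We apply Lemma \ref{chain} repeatedly, as long as its hypothesis holds. Each application lowers by $1/d$ the sum of the exponents, counted with the degrees of the factors, and none lowers the smallest exponent. So the process stops, at a representation whose exponents differ from one another by less than $1$.

This representation is a twist of a nearly tempered one by a power of $\nu$. Twisting by a power of $\nu$ multiplies both spaces by that power. The equality thus holds at the end of the chain, by Proposition \ref{base}, and Proposition \ref{translation} carries it back to $\pi$.
\end{proof}

\subsection{Consequences}

Theorem \ref{main} shows at once that every Kirillov model contains the Schwartz space $\bigcap_t\A_t$. In the two corollaries below, $\delta$ runs over the discrete series of the groups $G_k$ with $k\leqslant m$.

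\begin{corollary}\label{inclusion}
Let $\pi$ and $\pi_0$ be generic representations of $G$. Then $K(\pi,\psi)\subseteq K(\pi_0,\psi)$ if and only if $L(s,\pi,\delta)/L(s,\pi_0,\delta)$ is entire for all $\delta$.
\end{corollary}
\begin{proof}
The condition is equivalent to the holomorphy of $L(s,\pi,\sigma)/L(s,\pi_0,\sigma)$ for all tempered $\sigma$. One direction is the multiplicativity of $L$-factors. For the other, let $\sigma$ be the product of a unitary $\delta$ and of characters $\nu^{i\tau}$. For $\tau$ large, the zeros and poles coming from these characters lie on other horizontal lines than those coming from $\delta$. The condition is now necessary by (RS1) and (RS3), and sufficient by Theorem \ref{main}.
\end{proof}

The last result is an archimedean counterpart of the extension theorem of \cite{KM} for extension from $G_{n-1}$. The hypothesis on derivatives is replaced by a necessary and sufficient one. Let $\eta=(0,\dots,0,1)\in F^m$.

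\begin{corollary}\label{extension}
Let $\pi$ and $\tau$ be generic representations of $G$ and $H$. The following are equivalent.
\begin{enumerate}
\item For each $W_0\in W(\tau,\psi)$ and each Schwartz function $\phi$ on $F^m$, there is $W\in W(\pi,\psi)$ such that, for all $h\in H$,
\[W\begin{pmatrix}h&\\&1\end{pmatrix}=\nu(h)^{\frac12}W_0(h)\phi(\eta h).\]
\item The quotient $L(s,\tau,\delta)/L(s,\pi,\delta)$ is entire for all $\delta$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $f$ be the function on the right in (1). Choose a character $\chi$ such that $\chi\times\tau$ is irreducible. Then $f\in K(\chi\times\tau,\psi)$, as in \cite[Proposition 9.1]{JPSS83}. Indeed, take the section whose restriction to the open Bruhat cell $U\simeq F^m$ is the Fourier transform of $\phi$ times $W_0$; its Jacquet integral restricts to $f$, by Fourier inversion. In particular $f$ is conormal.

The integrals $I(s,f,W')$ are the Rankin--Selberg integrals of $G_m\times G_m$ attached to $(W_0,W',\phi)$. By the analogues of (RS1) and (RS3) for these integrals \cite{JS90,Jac09}, their quotients by $L(s,\tau,\sigma)$ are entire and have no common zero. By Theorem \ref{main}, condition (1) therefore holds if and only if $L(s,\tau,\sigma)/L(s,\pi,\sigma)$ is entire for all tempered $\sigma$. We conclude as in Corollary \ref{inclusion}.
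\end{proof}

\end{document}
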